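\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathfrak I}
\newcommand{\X}{\mathfrak X}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\bS}{\mathbf S}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{The holonomy groups of Finsler manifolds\\ of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $C^\infty$-closure of the restricted holonomy group of every Finsler manifold of constant flag curvature. For a non-Riemannian metric of non-zero curvature in dimension $n>2$ there are exactly four possibilities: the identity components of the diffeomorphism group of the indicatrix, of its volume preserving subgroup, and of the centralizers of the antipodal map in these two groups. The volume is preserved if and only if the S-curvature vanishes, and the antipodal map is preserved if and only if the metric is reversible. In particular the holonomy group is never a finite dimensional Lie group. For surfaces of non-zero constant curvature there are three possibilities. All these groups occur.
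\end{abstract}

\section{Introduction}

Parallel translation around the loops at a point of a Finsler manifold produces a group of diffeomorphisms of the indicatrix, the holonomy group. For Berwald metrics it is a Riemannian holonomy group (Z.~I.~Szab\'o \cite{Sza}), and for Landsberg metrics it acts by isometries (L.~Kozma \cite{Koz}). Answering a question of S.~S.~Chern and Z.~Shen \cite{ChSh}, Z.~Muzsnay and P.~T.~Nagy \cite{MN} proved that it is not a compact Lie group if the metric is non-Riemannian, has non-zero constant curvature, and $n>2$. They did so by showing that the curvature algebra has dimension greater than $n(n-1)/2$.

The later results on constant curvature assume projective flatness. Under this assumption the holonomy group is infinite dimensional unless the metric is flat or Riemannian \cite{MN2}. Its closure was identified with the identity component of the diffeomorphism group of the sphere for certain surfaces \cite{MN3,HM2}, and by A.~Mezrag and Z.~Muzsnay \cite{MM} for spherically symmetric metrics in every dimension. In another direction, B.~Hubicska, V.~S.~Matveev and Z.~Muzsnay \cite{HMM} showed that a generic Finsler metric has infinite dimensional holonomy; this gives no information on a prescribed metric.

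In this paper we classify the closures of the restricted holonomy groups for all metrics of constant curvature. We assume no projective flatness, symmetry, analyticity or completeness. In curvature zero the group is trivial, and for Riemannian metrics of non-zero curvature it is $SO(n)$. In all other cases with $n>2$ the closure is the identity component of the group of all diffeomorphisms of the indicatrix which preserve the natural volume, if the S-curvature vanishes, and commute with $y\mapsto -y$, if the metric is reversible (Theorem \ref{main}). For the holonomy group to be infinite dimensional it is enough that the flag curvature be a non-zero constant at a single non-Riemannian point (Theorem \ref{point}). Surfaces are treated in Theorem \ref{surf}. There the list of groups is also complete, but we relate the last alternative to reversibility in both directions only for analytic metrics.

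The main step concerns one Minkowski space. The curvature vector fields have closed orbits, and the period varies from orbit to orbit for one of them unless the norm is Euclidean. Fourier analysis along such a flow gives vector fields depending on an arbitrary function of one variable. From these we obtain all divergence free vector fields compatible with the symmetry of the norm. The use of shear-like fields as generators is familiar from Anders\'en--Lempert theory \cite{AL}. On the round sphere, D.~DeTurck \cite{DeT} has generated a dense algebra of divergence free fields from the rotations and one shear. His method relies on spherical harmonics, and no rotation group is available at the outset in our situation.

In the Appendix we show that every group in the classification occurs. This requires a reversible non-Riemannian metric of constant curvature with vanishing S-curvature, which we construct explicitly. We also show by an example that constant curvature cannot be replaced by positive scalar flag curvature.

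\section{Preliminaries}

\subsubsection*{Finsler manifold, parallel translation and holonomy}

Let $M$ be a connected manifold of dimension $n\ge2$. A \emph{Finsler metric} $F$ is smooth and positive on $TM\setminus\{0\}$ and positively homogeneous of degree one, and $g_{ij}=\frac12\partial^2F^2/\partial y^i\partial y^j$ is positive definite. Its restrictions $F_x$ to the tangent spaces are \emph{Minkowski norms}. The point $x$ is \emph{Riemannian} if $F_x$ is Euclidean. A norm or a metric is \emph{reversible} if it is invariant under $y\mapsto-y$. The \emph{indicatrix} is $\I_x=\{F_x=1\}$. For the standard facts of Finsler geometry used below see \cite{ChSh,Shen}.

If $\ddot x^i+2G^i(x,\dot x)=0$ is the equation of geodesics, the parallel translation $\tau_c$ along a curve $c$ is defined by
\begin{equation}\label{par}
\dot y^i+\frac{\partial G^i}{\partial y^j}(c,y)\,\dot c^j=0 .
\end{equation}
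It is positively homogeneous and preserves $F$, so it is a diffeomorphism between indicatrices. If $F$ is reversible, then $\tau_c$ commutes with $-\Id$. The piecewise smooth loops at $x$ give the \emph{holonomy group} $\Hol(x)\subset\Diff(\I_x)$, and the contractible ones give the \emph{restricted holonomy group} $\Hol^0(x)$. Reparametrizing a loop and contracting it smoothly, one joins any element of $\Hol^0(x)$ to $\Id$ by a smooth isotopy in $\Hol^0(x)$. All closures are taken in the $C^\infty$ topology.

\subsubsection*{Curvature vector fields}

Put $p(y)=\frac12d(F_x^2)_y$, that is, $p_i=g_{ij}y^j$. Then $\partial p_i/\partial y^j=g_{ij}$, and for $y\in\I_x$ we have $p(y)(y)=1$ and $T_y\I_x=\ker p(y)$. The curvature of the connection (\ref{par}) assigns to $v,w\in T_xM$ a \emph{curvature vector field} $r_x(v,w)$ on $\I_x$. These fields generate the \emph{curvature algebra} $\mathfrak R_x$ of \cite{MN}. If all flags at $x$ have the same curvature $\lambda$, then, up to a sign convention, $r_x(v,w)=\lambda\,(p(w)v-p(v)w)$. For $\lambda\ne0$ their linear span consists of the fields
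\begin{equation}\label{XA}
X_A=A^{ij}p_j\frac{\partial}{\partial y^i},\qquad A^{ij}=-A^{ji}\in\R .
\end{equation}

\subsubsection*{Volume and S-curvature}

Let $\mu_x$ be the probability measure on $\I_x$ for which the measure of a set is proportional to the Lebesgue measure of the cone joining it to the origin. It is a smooth positive density. Let $\sigma(x)\,dx$ be the Busemann--Hausdorff volume, so that $\sigma(x)\operatorname{vol}\{F_x<1\}$ is the volume of the Euclidean unit ball. The \emph{S-curvature} is
\[
\bS=\frac{\partial G^i}{\partial y^i}-y^i\frac{\partial\ln\sigma}{\partial x^i}.
\]
It is also the derivative of $\ln(\sqrt{\det g_{ij}}/\sigma)$ along geodesics.

Let $\tau_t$ be the parallel translation from $c(0)$ to $c(t)$, and write $\tau_t^*\mu_{c(t)}=\rho_t\,\mu_{c(0)}$. Then $\rho_t$ is the Jacobian of $\tau_t$ on the tangent space multiplied by $\sigma(c(t))/\sigma(c(0))$. Liouville's formula for (\ref{par}) gives
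\begin{equation}\label{rho}
\frac{\partial}{\partial t}\ln\rho_t(y)=-\frac{\partial\bS}{\partial y^j}\big(c(t),\tau_ty\big)\,\dot c^j(t).
\end{equation}
As $\bS$ is homogeneous of degree one, we recover the known fact that all parallel translations preserve the measures $\mu_x$ if and only if $\bS\equiv0$.

\subsubsection*{Groups of diffeomorphisms of the indicatrix}

Let $\I$ be the indicatrix of a Minkowski norm, with its measure $\mu$. Let $\Gamma$ be the trivial group or, for a reversible norm, the group $\{\pm\Id\}$. We denote by $\X^\Gamma(\I)$ the Lie algebra of smooth $\Gamma$-invariant vector fields, and by $\X^\Gamma_\mu(\I)$ the subalgebra of divergence free fields. They can be regarded as algebras of vector fields on $\I/\Gamma$. Let $\Diff_0^\Gamma(\I)$ be the identity component of the centralizer of $\Gamma$ in $\Diff(\I)$, and $\Diff_0^\Gamma(\I,\mu)$ the identity component of its subgroup preserving $\mu$. These groups are closed. They consist of the end points of the smooth isotopies that start at $\Id$ and have velocity fields in $\X^\Gamma(\I)$ and $\X_\mu^\Gamma(\I)$, respectively (see \cite[Section 43]{KM}). We omit $\Gamma$ when it is trivial and otherwise write $\pm$ for it.

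\section{Lie algebras of closed groups of diffeomorphisms}

In this section $N$ is a compact connected manifold.

\begin{definition}
A Lie subalgebra $\g\subset\X(N)$ is \emph{stable} if it is closed and invariant under the flows of its elements.
\end{definition}

Finite dimensional subalgebras are stable. So are the algebras $\X_\mu^\Gamma(\I)$, and so is any intersection of stable algebras. The following proposition is standard; compare the tangent algebras of \cite{MN,HM1}.

\begin{proposition}\label{closed}
Let $H\subset\Diff(N)$ be a closed subgroup. Then
\[
\mathfrak l(H)=\{Y\in\X(N):\ \exp tY\in H\text{ for all }t\in\R\}
\]
is a stable Lie algebra. A smooth isotopy $h_t$ with $h_0=\Id$ lies in $H$ if and only if its velocity fields lie in $\mathfrak l(H)$.
\end{proposition}

\begin{proof}
Let $k_{t,\varepsilon}$ be a smooth family of diffeomorphisms with $k_{t,0}=\Id$ and $\partial_\varepsilon k_{t,\varepsilon}|_{\varepsilon=0}=Y_t$. As $j\to\infty$, the products
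\[
k_{(j-1)/j,\,1/j}\circ\dots\circ k_{1/j,\,1/j}\circ k_{0,\,1/j}
\]
converge in $C^\infty$ to the time one map of $Y_t$. Indeed, uniform convergence is the convergence of a consistent one-step method for an ordinary differential equation, and the same fact for the prolongations to $r$-jets gives $C^r$ convergence.

In particular, the initial velocity of a smooth curve in $H$ starting at $\Id$ belongs to $\mathfrak l(H)$. The curve $\exp\varepsilon X\circ\exp\varepsilon Y$ shows that $\mathfrak l(H)$ is a vector space. The curve $h_{t+\varepsilon}\circ h_t^{-1}$ gives the ``only if'' part, and the choice $k_{t,\varepsilon}=\exp\varepsilon Y_t$ gives the ``if'' part. The space $\mathfrak l(H)$ is closed by the continuity of $\exp$, and it is invariant under $H$. Differentiating $(\exp tX)^*Y$ shows that it is a Lie algebra.
\end{proof}

\begin{lemma}\label{max}
Let $\mu$ be a smooth positive density on $N$, and let $m=\dim N\ge2$. A stable Lie algebra $\g$ which properly contains the algebra $\X_\mu(N)$ of divergence free fields is equal to $\X(N)$.
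\end{lemma}

\begin{proof}
Take $Y\in\g$ with $\dv Y\not\equiv0$. This function has mean zero, so it is not constant. Near one of its regular points there are coordinates with $x^1=\dv Y$ and $\mu=|dx^1\cdots dx^m|$. For a function $f$ with compact support in this chart, the field $Z=(\partial_2f)\partial_1-(\partial_1f)\partial_2$ is divergence free, and
\[
\dv[Z,Y]=Z(\dv Y)=\partial_2f=\dv(f\partial_2).
\]
Hence $f\partial_2\in\g$. Thus there is a non-zero field $Y'$ with $C^\infty(N)Y'\subset\g$. The flows of divergence free fields generate a group which preserves $\g$ and is transitive on the non-zero tangent vectors. So finitely many transforms of $Y'$ span every tangent space, and $\g=\X(N)$.
\end{proof}

\section{Curvature algebra}

In this section $F$ is a non-Euclidean Minkowski norm on $\R^n$, $n>2$, with indicatrix $\I$ of dimension $m=n-1$. We put $\Gamma=\{\pm\Id\}$ if $F$ is reversible, and $\Gamma=\{\Id\}$ otherwise. If a vector field vanishes at $q$, its \emph{linear part} at $q$ is its differential, an endomorphism of $T_q\I$.

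The fields (\ref{XA}) have the following properties, for any Minkowski norm in dimension $n\ge2$.
\begin{itemize}
\item[(a)] They belong to $\X_\mu^\Gamma(\I)$. Indeed, on $\R^n\setminus\{0\}$ the field $X_A$ is homogeneous of degree one, preserves $F$, and has divergence $A^{ij}g_{ij}=0$. If $F$ is reversible, then $p$ is odd.
\item[(b)] Their values at any $q\in\I$ fill $T_q\I=\ker p(q)$.
\item[(c)] If $A\in\Lambda^2T_q\I$, then $X_A$ vanishes at $q$ with linear part $Ag$. These linear parts fill $\mathfrak{so}(T_q\I,g)$.
\end{itemize}

\begin{theorem}\label{core}
The smallest stable Lie algebra containing all the fields $X_A$ is $\X^\Gamma_\mu(\I)$.
\end{theorem}

Denote this smallest algebra by $\g$, and let $H$ be the group generated by the flows of its elements. By (a) we have $\g\subset\X_\mu^\Gamma(\I)$. The group $H$ preserves $\g$, and by (b) it is transitive on $\I$. We prepare the proof with five lemmas.

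\begin{lemma}\label{period}
In linear coordinates on $\R^n$, consider the field $X=p_1\partial_2-p_2\partial_1$ on $\I$.
\begin{itemize}
\item[\rm(i)] We have $X=\omega\Theta$, where $\omega$ is a smooth positive function, $\Theta\omega=0$, and every non-constant orbit of $\Theta$ has least period $2\pi$.
\item[\rm(ii)] The coordinates can be chosen so that $\omega$ is not constant.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A plane parallel to $\partial_1,\partial_2$ which meets $\I$ either touches it at a single zero of $X$, or cuts it transversally in a strongly convex closed curve, which is an orbit of $X$. So the least period $T$ is a smooth first integral outside the zeros of $X$. Near a zero, the Morse lemma with parameters $z=(y^3,\dots,y^n)$ gives coordinates $(a,b,z)$ with $\frac12F^2=e(z)+\frac12(a^2+b^2)$. On the planes $z=\mathrm{const}$ write $dy^1\wedge dy^2=\rho\,da\wedge db$, where we may assume $\rho>0$. Then $X=\rho^{-1}(a\partial_b-b\partial_a)$ and
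\[
T=\int_0^{2\pi}\rho(a\cos s-b\sin s,\ a\sin s+b\cos s,\ z)\,ds .
\]
Hence $T$ extends to a smooth positive function on $\I$. Put $\omega=2\pi/T$.

(ii) By the parallelogram law, $F$ is non-Euclidean on some three-dimensional subspace. If $\partial_1,\partial_2$ lie in this subspace, then $X$ restricts to the corresponding field of the restricted norm. So we may assume $n=3$.

Suppose that $T$ is constant in every linear coordinate system. The measure $\mu$ is a constant multiple of the one defined by $\nu=\iota_y(dy^1\wedge dy^2\wedge dy^3)$. Using $p_iy^i=1$ and $p_i\,dy^i=0$ on $\I$ we get $\iota_X\nu=dy^3$. Thus the distribution of $y^3$ under $\mu$ has density proportional to $T$. Therefore every linear form $\ell\ne0$ is uniformly distributed on $[-h(-\ell),h(\ell)]$, where $h(\ell)=\max_{\I}\ell$. If $b$ is the barycentre of $\mu$ and $Q(\ell)$ is the variance of $\ell$, it follows that
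\[
h(\ell)=\ell(b)+\sqrt{3Q(\ell)} .
\]
Since $Q$ is a positive definite quadratic form, $\I$ is the unit sphere with centre $b$ for some Euclidean structure. In terms of its area element, $\mu=(1+\langle b,y-b\rangle)\,dA/4\pi$. The barycentre of this measure is $b+b/3$. Hence $b=0$ and $F$ is Euclidean, a contradiction.
\end{proof}

We call a triple $(u,V,W)$, consisting of a smooth function and two smooth vector fields on $\I$, \emph{admissible} if
\begin{equation}\label{adm}
f'(u)V+f(u)W\in\g\qquad\text{for all }f\in C^\infty(\R).
\end{equation}
It is \emph{active} at $q$ if $du_q\ne0$ and $V(q)\ne0$. The group $H$ maps admissible triples to admissible triples.

\begin{lemma}\label{triple}
There is an admissible triple which is active at some point.
\end{lemma}

\begin{proof}
Take $X=\omega\Theta$ with $\omega$ non-constant, and put $\omega_0=\min\omega>0$. Let $\phi_t$ and $R_\theta$ be the flows of $X$ and $\Theta$. For $Y\in\g$ consider the complex vector fields
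\[
Y_k=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}R_\theta^*Y\,d\theta,\qquad k\in\Z .
\]
They satisfy $[\Theta,Y_k]=ikY_k$, they decrease rapidly in every $C^r$ norm, and $Y=\sum Y_k$. We have
\[
\phi_t^*Y_k=e^{ikt\omega}\big(Y_k-t\,(Y_k\omega)\,\Theta\big),
\]
since both sides solve $\partial_tZ=[X,Z]$ with the same initial value. The $C^r$ norm of this field is at most $C_r(1+|t|)^{r+1}(1+|k|)^r\|Y_k\|_{C^r}$.

Let $f$ be a real smooth function with compact support in $(0,2\omega_0)$, and write $f(s)=\int a(t)e^{its}dt$ with a Schwartz function $a$. By the estimate, the integral $\int a(t)\phi_t^*Y\,dt$ converges in $C^\infty$ and can be computed term by term. It belongs to $\g\otimes\mathbb C$ because $\g$ is stable. Its value is
\begin{equation}\label{filter}
\sum_k\big(f(k\omega)Y_k+if'(k\omega)(Y_k\omega)\Theta\big)=f(\omega)Y_1+if'(\omega)(Y_1\omega)\Theta ,
\end{equation}
because $k\omega\notin(0,2\omega_0)$ for $k\ne1$.

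The open set $\{\omega<2\omega_0,\ d\omega\ne0\}$ is non-empty, and the zero set of $X$ is nowhere dense. Choose $q$ in the former set with $X(q)\ne0$. Near the orbit of $q$ the function $\omega$ is a smooth function of $y^3,\dots,y^n$, and $\partial\omega/\partial y^j\ne0$ at $q$ for some $j\ge3$. Take $Y=p_1\partial_j-p_j\partial_1$. On the orbit of $q$, the function $Y\omega$ is a non-zero constant multiple of $p_1=\omega\,\Theta y^2$. As a function of $\theta$, it has mean zero and, by the strong convexity of the orbit, exactly two zeros, at which it changes sign. There is a function $c_0+c_1\cos\theta+c_2\sin\theta$ with the same signs, and the integral of the product is positive. So the first Fourier coefficient of $Y\omega$ along the orbit, which is $(Y_1\omega)(q)$, does not vanish.

Multiply (\ref{filter}) by a suitable complex constant and take the real part. We get $f'(\omega)V+f(\omega)W\in\g$ for all $f$ as above, with fixed fields $V,W$ and $V(q)\ne0$. Finally let $\chi$ have compact support in $(0,2\omega_0)$ and be equal to $1$ near $\omega(q)$. Replacing $f$ by $f\chi$, we see that $\big(\omega,\ \chi(\omega)V,\ \chi(\omega)W+\chi'(\omega)V\big)$ is admissible and active at $q$.
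\end{proof}

\begin{lemma}\label{iso}
Let $q\in\I$. The linear parts of the elements of $\g$ vanishing at $q$ fill $\mathfrak{sl}(T_q\I)$, and the stabilizer of $q$ in $H$ induces $SL(T_q\I)$. Every non-zero covector at $q$ is equal to $du_q$ for some admissible triple active at $q$.
\end{lemma}

\begin{proof}
By transitivity there is an admissible triple active at $q$. If $f=f'=0$ and $f''=1$ at $u(q)$, then the field (\ref{adm}) vanishes at $q$ and has linear part $V(q)\otimes du_q$. This has rank one, so it is not skew-symmetric. By (c), the linear parts form a subalgebra of $\mathfrak{sl}(m,\R)$ properly containing $\mathfrak{so}(m)$. The traceless symmetric matrices form an irreducible real $\mathfrak{so}(m)$-module, so this subalgebra is $\mathfrak{sl}(m,\R)$. The other assertions follow by exponentiation, since $SL(m,\R)$ is transitive on non-zero covectors.
\end{proof}

We say that an ideal $\kk\subset\g$ is \emph{full} at $q$ if it contains a field which vanishes at $q$ and has non-zero linear part. Since $\mathfrak{sl}(m,\R)$ is simple, all elements of $\mathfrak{sl}(T_q\I)$ then occur as linear parts of elements of $\kk$. Taking brackets with the $X_A$, we see that the values of $\kk$ at $q$ fill $T_q\I$. If $\kk_1$ and $\kk_2$ are full at $q$, then so is $\kk_1\cap\kk_2$, because it contains $[\kk_1,\kk_2]$. For a closed set $K\subset\I$, let $\g(K)$ be the ideal of the elements of $\g$ supported in $K$.

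\begin{lemma}\label{local}
For every $q\in\I$, every open neighbourhood of $\Gamma q$ contains a closed set $K$ such that $\g(K)$ is full at $q$.
\end{lemma}

\begin{proof}
The family of closed sets $K$ for which $\g(K)$ is full at $q$ is closed under finite intersections. Let $C(q)$ be the intersection of all of them. By compactness it is enough to prove $C(q)\subset\Gamma q$.

Let $q'\in C(q)$, and let $(u,V,W)$ be admissible and active at $q$. The function $f$ in the proof of Lemma \ref{iso} can be supported arbitrarily near $u(q)$. Hence all the sets $\{|u-u(q)|\le\varepsilon\}$ belong to our family, and $u(q')=u(q)$. For small $t$ the same applies to the pull-back of the triple by $\exp tX_A$. Differentiating, we get $(X_Au)(q')=(X_Au)(q)$ for all $A$. If $\xi,\xi'$ are linear forms on $\R^n$ extending $du_q,du_{q'}$, this means
\[
\xi'\wedge p(q')=\xi\wedge p(q)\ne0 .
\]
So $p(q')$ lies in the plane spanned by $p(q)$ and $\xi$. By Lemma \ref{iso} this can be any plane containing $p(q)$. Since $n>2$, the form $p(q')$ is proportional to $p(q)$. Thus $C(q)\subset\{q,\varsigma(q)\}$, where $\varsigma$ is the smooth involution of $\I$ which exchanges the points with parallel tangent hyperplanes. We have $p(\varsigma y)=-a(y)p(y)$ with a smooth function $a>0$.

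Suppose that $\varsigma(q)\in C(q)$. For $h\in H$ we have $C(hq)=hC(q)$, and hence $h(\varsigma q)=\varsigma(hq)$. By transitivity $\varsigma$ commutes with $H$. Therefore
\[
d\varsigma(X_A(y))=X_A(\varsigma y)=-a(y)X_A(y).
\]
By (b), $d\varsigma=-a\,dy$ as $\R^n$-valued $1$-forms on $\I$. Then $da\wedge dy=0$, and $a$ is constant because $m\ge2$. So $\varsigma(y)=-ay+c$, and $a=1$ since $\varsigma$ is an involution. Now $1=p(\varsigma y)(\varsigma y)=1-p(y)(c)$ for all $y\in\I$, so $c=0$. Thus $F$ is reversible and $\varsigma(q)=-q\in\Gamma q$.
\end{proof}

From now on we also regard $\g$ and $H$ as acting on $N=\I/\Gamma$.

\begin{lemma}\label{oper}
There is a non-zero linear differential operator $D\colon C^\infty(N)\to\X(N)$ whose image lies in $\g$.
\end{lemma}

\begin{proof}
Fix $q\in\I$. By Lemma \ref{iso} we can choose successively admissible triples $(u_j,V_j,W_j)$, $j=1,\dots,m$, active at $q$, such that the $du_j$ are linearly independent at $q$ and $(V_{j-1}u_j)(q)\ne0$ for $j>1$. Indeed, at each step $du_j$ only has to avoid two proper subspaces. Let $U$ be a neighbourhood of $q$ which projects injectively to $N$ and on which $u_1,\dots,u_m$ are coordinates. By Lemma \ref{local} there is $Z_0\in\g$, supported in $\Gamma U$, with $(Z_0u_1)(q)\ne0$. For $f_1,\dots,f_m\in C^\infty(\R)$ put
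\[
Z_j=\big[Z_{j-1},\ f_j'(u_j)V_j+f_j(u_j)W_j\big]\in\g .
\]
As a field on $N$, $Z_m$ is supported in $U$. There it is a finite sum
\[
Z_m=\sum_\alpha f_1^{(\alpha_1)}(u_1)\cdots f_m^{(\alpha_m)}(u_m)\,C_\alpha ,
\]
where the fields $C_\alpha$ have compact support in $U$ and do not depend on the $f_j$. In the $j$-th bracket, $f_j''$ appears only in the term $f_j''(u_j)(Z_{j-1}u_j)V_j$. Hence
\[
C_{(2,\dots,2)}=(Z_0u_1)(V_1u_2)\cdots(V_{m-1}u_m)\,V_m ,
\]
which is not zero at $q$. Define $Df=\sum_\alpha(\partial^\alpha f/\partial u^\alpha)\,C_\alpha$. Then $Df\in\g$ if $f$ is a polynomial in $u_1,\dots,u_m$ near the supports of the $C_\alpha$. Polynomials are $C^\infty$-dense on compact sets and $\g$ is closed, so $Df\in\g$ for all $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Let $s$ be the order of the operator of Lemma \ref{oper}. Let $\mathcal D$ be the space of all operators of order at most $s$ with image in $\g$; it is invariant under $H$. For $D\in\mathcal D$ and $0\ne\xi\in T_q^*N$, let $\sigma_D(\xi)\in T_qN$ be the symbol of order $s$. Since $\dv\circ D=0$, we have $\sigma_D(\xi)\in\ker\xi$; in particular $s\ge1$. Some of these symbols are non-zero. By Lemma \ref{iso}, $H$ is transitive on the non-zero covectors, and the stabilizer of $\xi$ acts irreducibly on $\ker\xi$. So the vectors $\sigma_D(\xi)$ span $\ker\xi$ for every $\xi\ne0$. By compactness, finitely many operators $D_1,\dots,D_l\in\mathcal D$ suffice for this.

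Using $\mu$, identify the dual of $\X(N)$ with the space of $1$-forms with distribution coefficients, and let $\g^\perp$ be the annihilator of $\g$. It contains all exact forms, and it is invariant under Lie derivatives along $\g$. Choose a Riemannian metric on $N$, with codifferential $\delta$. Modulo exact forms, every element of $\g^\perp$ is represented by a form $\alpha$ with
\[
\delta\alpha=0,\qquad D_1^t\alpha=\dots=D_l^t\alpha=0 ,
\]
where $D_j^t$ is the transpose of $D_j$. Such a form is annihilated by $\sum_j(D_j^t)^*D_j^t+(d\delta)^s$. This operator is elliptic, because its symbol defines the positive definite quadratic form
\[
a\ \longmapsto\ \sum_j a\big(\sigma_{D_j}(\xi)\big)^2+|\xi|^{2s-2}\langle\xi,a\rangle^2 .
\]
Hence $E=d(\g^\perp)$ is a finite dimensional space of smooth exact $2$-forms.

The kernel $\kk$ of the representation of $\g$ on $E$ is an ideal of finite codimension. We claim that it is full at every point $q$. Take an admissible triple active at $q$. If $f$ is a polynomial with a zero of order $r+1\ge2$ at $u(q)$, then the field (\ref{adm}) vanishes at $q$ to order exactly $r$. These fields, together with $0$, form an infinite dimensional space. So $\kk$ contains a field vanishing at $q$ to some finite order $r\ge1$. If $r>1$, then by (b) its bracket with a suitable $X_A$ vanishes to order exactly $r-1$. Repeating this proves the claim.

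Let $\eta\in E$. By the claim, $\eta_q$ is invariant under $\mathfrak{sl}(T_qN)$ for every $q$. For $m>2$ this gives $\eta=0$. For $m=2$, write the pull-back of $\eta$ to $\I$ as $a\nu$, where $\nu$ is an area form defining $\mu$. The function $a$ is annihilated by $\kk$, so it is constant, and it is zero because $\eta$ is exact.

Thus all elements of $\g^\perp$ are closed. Since $H^1(N;\R)=0$, they are exact, and so they annihilate $\X_\mu(N)$. By the Hahn--Banach theorem, $\g=\X_\mu(N)=\X_\mu^\Gamma(\I)$.
\end{proof}

\section{Constant curvature}

For a Finsler manifold $(M,F)$ put $\h_x=\mathfrak l\big(\overline{\Hol^0(x)}\big)$. Parallel translation along a curve from $x$ to $x'$ maps $\h_x$ onto $\h_{x'}$.

\begin{lemma}\label{hol}
The curvature vector fields at $x$ belong to $\h_x$. If $F$ has non-zero constant curvature, then $\h_x\subset\X_{\mu_x}(\I_x)$ if and only if $\bS\equiv0$ on $M$.
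\end{lemma}

\begin{proof}
As in \cite[Section 4]{MN}, parallel translation around small coordinate parallelograms gives a smooth family $\theta_{s,t}\in\Hol^0(x)$ with $\theta_{0,t}=\theta_{s,0}=\Id$ and $\partial_s\partial_t\theta_{s,t}|_{(0,0)}=r_x(v,w)$. By Proposition \ref{closed}, $\partial_s\theta_{s,t}|_{s=0}\in\h_x$ for each $t$. Differentiating in $t$ gives the first assertion.

If $\bS\equiv0$, the holonomy group preserves $\mu_x$ by (\ref{rho}). Conversely, suppose that $\h_x$ preserves $\mu_x$, and let $\tau$ be a parallel translation from $x$ to $x'$. Then $\tau_*\mu_x$ is invariant under $\h_{x'}$, and hence under the fields $X_A$ at $x'$. By (a) and (b) its density with respect to $\mu_{x'}$ is constant, so $\tau_*\mu_x=\mu_{x'}$. It follows that all parallel translations preserve the measures, and $\bS\equiv0$.
\end{proof}

\begin{theorem}\label{point}
Let $n>2$, and let $x$ be a non-Riemannian point at which all flags have the same non-zero curvature. Then the curvature algebra $\mathfrak R_x$ is infinite dimensional, and
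\[
\overline{\Hol^0(x)}\supset\Diff_0^\Gamma(\I_x,\mu_x),
\]
where $\Gamma=\{\pm\Id\}$ if $F_x$ is reversible and $\Gamma$ is trivial otherwise. Neither $\Hol(x)$ nor $\Hol^0(x)$ is a finite dimensional Lie transformation group.
\end{theorem}

\begin{proof}
A finite dimensional $\mathfrak R_x$ would be stable, contrary to Theorem \ref{core}. The same theorem and Lemma \ref{hol} give $\h_x\supset\X_{\mu_x}^\Gamma(\I_x)$. The inclusion of groups follows from Proposition \ref{closed}.

Suppose that one of the two holonomy groups is a (second countable) Lie transformation group. It contains a non-constant isotopy, so its infinitesimal generators form a non-zero finite dimensional space $\mathfrak a$. This space is invariant under the closure of the group, and hence $[\h_x,\mathfrak a]\subset\mathfrak a$. But a non-zero field in $\mathfrak a$ has non-zero brackets with infinitely many elements of $\X_{\mu_x}^\Gamma(\I_x)$ with disjoint supports. These brackets are linearly independent, a contradiction.
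\end{proof}

\begin{theorem}\label{main}
Let $(M,F)$ be a connected non-Riemannian Finsler manifold of non-zero constant flag curvature and dimension $n>2$. At every point $x\in M$ the group $\overline{\Hol^0(x)}$ is given by the following table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|cc}
 & \bS\not\equiv0 & \bS\equiv0\\ \hline
F\text{ not reversible}\quad & \quad\Diff_0(\I_x)\quad & \quad\Diff_0(\I_x,\mu_x)\\
F\text{ reversible} & \quad\Diff_0^\pm(\I_x)\quad & \quad\Diff_0^\pm(\I_x,\mu_x)
\end{array}
\]
\end{theorem}

\begin{proof}
If $F$ is reversible, let $\Gamma=\{\pm\Id\}$ and let $x_0$ be a non-Riemannian point. Otherwise let $\Gamma$ be trivial and let $x_0$ be a point where $F_{x_0}$ is not reversible. In both cases all parallel translations commute with $\Gamma$, and Theorem \ref{core} gives
\[
\X^\Gamma_{\mu_{x_0}}(\I_{x_0})\subset\h_{x_0}\subset\X^\Gamma(\I_{x_0}).
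\]
By Lemma \ref{hol}, the first inclusion is an equality if and only if $\bS\equiv0$. Otherwise the second one is an equality, by Lemma \ref{max} applied to $\I_{x_0}/\Gamma$. Parallel translation carries this description to every point $x$, since it preserves the measures when $\bS\equiv0$.

By Proposition \ref{closed}, $\overline{\Hol^0(x)}$ contains the group in the table. Conversely, each element of $\Hol^0(x)$ is the end point of an isotopy with velocity fields in $\h_x$. So it belongs to the group in the table, which is closed.
\end{proof}

On a surface we parametrize $\I_x$ as $y(\theta)$, $\theta\in\R/2\pi\Z$, so that $\mu_x=|d\theta|/2\pi$. Then $\det(y,y')$ is a non-zero constant. Fourier modes were used to study the holonomy of projectively flat surfaces in \cite{MN3,HM2}.

\begin{theorem}\label{surf}
Let $(M,F)$ be a connected Finsler surface of non-zero constant flag curvature. If $\bS\equiv0$, then $\Hol^0(x)$ is the group $SO(2)$ of translations of $\theta$. If $\bS\not\equiv0$, then $\overline{\Hol^0(x)}$ is either $\Diff_0(\I_x)$ or the identity component of the centralizer of $\theta\mapsto\theta+\pi$. The latter alternative holds if $F$ is reversible; for real analytic $F$ it holds only then.
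\end{theorem}

\begin{proof}
By (a) and (b), the curvature vector fields are the constant multiples of $\Theta=\partial_\theta$. If $\bS\equiv0$, then $\Hol^0(x)$ is a non-trivial path connected subgroup of $SO(2)$, and we are done. Let $\bS\not\equiv0$.

The algebra $\h_x$ is closed and invariant under the translations of $\theta$. So $\h_x\otimes\mathbb C$ is the closed span of the fields $e^{ik\theta}\Theta$ with $k$ in a set $\Lambda=-\Lambda\subset\Z$ containing $0$. If $j,k\in\Lambda$ are distinct, then $j+k\in\Lambda$. Subtracting and adding the least positive element, we see that $\Lambda$ is $\{0\}$, $\{0,\pm k\}$ or $k\Z$ with $k\ge1$. The first case is excluded by Lemma \ref{hol}. Whether the second or the third case holds does not depend on $x$. In the third case $k$ does not depend on $x$ either, since it is the number of common zeros of the elements of $\h_x$ that vanish at a given point.

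Let $x$ belong to the non-empty open set $M'$ where $\bS(x,\cdot)\not\equiv0$, and let $s_j(\theta)$ be the restriction of $\partial\bS/\partial y^j$ to $\I_x$. For a curve $c$ starting at $x$ we have $\tau_t^*\Theta=\Theta/\rho_t\in\h_x$. Differentiating and using (\ref{rho}), we get $s_j\Theta\in\h_x$. The functions $s_j$ have mean zero because $\int\rho_t\,d\mu_x=1$. The Hessian of $\bS(x,\cdot)$ is symmetric and annihilates $y$. Hence
\[
\gamma(\theta):=(s_2',-s_1')=e(\theta)\,y(\theta)
\]
for a smooth function $e$. The Fourier modes of $\gamma$ lie in $\Lambda\setminus\{0\}$. Moreover $\gamma\not\equiv0$, since otherwise $s_1=s_2=0$ and $\bS(x,\cdot)=0$.

Suppose that $\Lambda=\{0,\pm k\}$. Then $\gamma=v\cos k\theta+w\sin k\theta$. The vectors $v,w$ are independent, because no arc of $\I_x$ lies on a line through the origin. So $\det(\gamma,\gamma')=e^2\det(y,y')$ is a non-zero constant. Thus $e$ is constant and $\I_x$ is an ellipse centred at the origin. This holds at all points of $M'$. So $F$ is Riemannian on $M'$ and $\bS$ vanishes there, a contradiction.

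Hence $\Lambda=k\Z$, and $\gamma$ has period $2\pi/k$. If $e(\theta)\ne0$, the $k$ distinct points $y(\theta+2\pi j/k)$ lie on one line through the origin. So $k\le2$, and we pass to the groups as in Theorem \ref{main}.

If $F$ is reversible, then $-\Id$ is the map $\theta\mapsto\theta+\pi$, so $k=2$. Conversely let $k=2$. Where $e\ne0$ we have $y(\theta+\pi)=-a(\theta)y(\theta)$ with $a>0$, and $a=1$ because $\det(y,y')$ is constant. So $F(x,-y)=F(x,y)$ on a non-empty open set, and hence everywhere if $F$ is analytic.
\end{proof}

\begin{corollary}\label{proj}
A non-Riemannian locally projectively flat metric of non-zero constant curvature has $\bS\not\equiv0$. Hence for $n>2$ the group $\overline{\Hol^0(x)}$ is $\Diff_0^\pm(\I_x)$ if the metric is reversible, and $\Diff_0(\I_x)$ otherwise.
\end{corollary}

\begin{proof}
In projective coordinates $G^i=Py^i$ and $\lambda F^2=P^2-y^i\partial P/\partial x^i$. Since $\partial G^i/\partial y^i=(n+1)P$, the equation $\bS\equiv0$ would make $P$ linear and $F^2$ quadratic in $y$.
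\end{proof}

In curvature zero the connection is flat, so $\Hol^0(x)$ is trivial. The last argument in the proof of Theorem \ref{point} applies equally to the two infinite dimensional algebras of Theorem \ref{surf}. Altogether we obtain:

\begin{theorem}
The restricted holonomy group of a connected Finsler manifold of constant flag curvature is a finite dimensional Lie transformation group if and only if the curvature is zero, or the metric is Riemannian, or $n=2$ and $\bS\equiv0$.
\end{theorem}

\section{Appendix: Finsler metrics realizing the holonomy groups}

The Funk and Hilbert metrics of a bounded, smooth, strongly convex domain are projectively flat, with curvature $-\frac14$ and $-1$. The former is not reversible, and it is analytic for a ball. The latter is reversible, and it is non-Riemannian unless the domain is an ellipsoid. By Corollary \ref{proj} they realize the two groups with $\bS\not\equiv0$ in every dimension $n\ge2$.

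\subsubsection*{Metrics with vanishing S-curvature}

We generalize the metrics of A.~Katok \cite{Kat} by letting the strength of the wind depend on the velocity. For the ordinary navigation by a Killing field, see \cite{BRS,FM}.

Let $M$ be the cap $x_0>\frac12$ of the unit sphere in $\R^{n+1}$, with coordinates $x_0,\dots,x_n$. Let $R_t$ be the rotations of the last two coordinates and $W$ their generator, and put $u=(x_0,\dots,x_{n-2})$, so that $du(W)=0$. Let $\Psi(u,w)$ be a smooth function of $u,w\in\R^{n-1}$, $u_0>0$, such that
\begin{equation}\label{EL}
\frac{d}{ds}\frac{\partial\Psi}{\partial w}(u,\dot u)=\frac{\partial\Psi}{\partial u}(u,\dot u)\qquad\text{whenever }\ddot u=-u .
\end{equation}
On each tangent space define
\[
\Phi(v)=v+\varepsilon\,\Psi\big(u,du(v)\big)\,W .
\]
For small $\varepsilon\ne0$, the images of the round unit spheres under $\Phi$ are strongly convex and enclose the origin. They are the indicatrices of a Finsler metric $F_\Psi$ on $M$.

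\begin{proposition}\label{example}
The metric $F_\Psi$ has flag curvature $1$ and vanishing S-curvature.
\end{proposition}

\begin{proof}
Since $du(W)=0$, the map $\Phi$ is a volume preserving diffeomorphism of each tangent space. So the Busemann--Hausdorff volume of $F_\Psi$ is the round volume.

Let $\gamma(s)$ be a unit speed great circle arc in $M$; along it $\ddot u=-u$. Choose $\psi(s)$ with $\dot\psi=\varepsilon\Psi(u,\dot u)$, and put $c=R_\psi\gamma$. Then $\dot c=R_\psi\Phi(\dot\gamma)=\Phi(R_\psi\dot\gamma)$ is a unit vector of $F_\Psi$. The pairs $(\gamma,\psi)$ and $(R_a\gamma,\psi-a)$ give the same curve, so each unit vector is the initial velocity of exactly one such curve $c$. Hence these curves define a local flow on the indicatrix bundle.

Along $\gamma$ put
\[
\beta=\varepsilon\frac{\partial\Psi}{\partial w}\cdot du,\qquad B=R_\psi\circ(\Id+W\otimes\beta)\colon\ T_\gamma M\to T_cM .
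\]
The map $B$ is the differential of $R_\psi\circ\Phi$ at $\dot\gamma$. It preserves the round volume and maps $\dot\gamma^\perp$ onto the tangent space of the indicatrix at $\dot c$. The function $\kappa=\langle\dot\gamma,W\rangle$ is constant, and by (\ref{EL}) so is $e=\varepsilon\Psi-\beta(\dot\gamma)$. We have $\dot c=B(\dot\gamma+eW)$, and therefore
\begin{equation}\label{hilb}
p(\dot c)(Bv)=\frac{\langle\dot\gamma,v\rangle}{1+e\kappa}.
\end{equation}

Consider a family of pairs $(\gamma_t,\psi_t)$, and put $J=\partial_t\gamma$. By (\ref{EL}) we have $\frac d{ds}\partial_t\psi=\frac d{ds}\beta(J)$. Hence $\partial_t\psi=\beta(J)+k$ with a constant $k$, which we can prescribe freely, and
\[
\partial_tc=B(J+kW).
\]
The function $\langle\dot\gamma,J+kW\rangle$ is constant, so by (\ref{hilb}) $p(\dot c)(\partial_tc)$ is constant in $s$. Thus our flow preserves the Hilbert form $p_i\,dx^i$, and this form has the value $1$ on its generator. It is therefore the Reeb flow of the Hilbert form, that is, the geodesic flow. It follows that $BJ$ is a Jacobi field of $F_\Psi$ for every normal round Jacobi field $J$.

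Let $E_1,\dots,E_{n-1}$ be a parallel orthonormal frame of $\dot\gamma^\perp$, and put $e_j=BE_j$. Both $e_j\cos s$ and $e_j\sin s$ satisfy the Jacobi equation $\nabla^2J+\mathbf R_{\dot c}J=0$ of $F_\Psi$. This forces $\nabla e_j=0$ and $\mathbf R_{\dot c}e_j=e_j$, so the flag curvature is $1$. The parallel frame $\dot c,e_1,\dots,e_{n-1}$ has constant Gram determinant with respect to $g_{\dot c}$, and constant round volume $1+e\kappa$. Hence $\sqrt{\det g_{ij}}/\sigma$ is constant along $c$, and $\bS\equiv0$.
\end{proof}

For $\Psi=1$ we get Katok's metrics, which are not reversible. For $n>2$ put
\[
\Psi(u,w)=\operatorname{Im}\varphi(z),\qquad \varphi(z)=\frac{z_1^3}{z_0},\qquad z=u+iw .
\]
Then $\partial\Psi/\partial w=\operatorname{Re}\varphi'(z)$ and $\partial\Psi/\partial u=\operatorname{Im}\varphi'(z)$. If $\ddot u=-u$ and $w=\dot u$, then $\dot z=-iz$. The gradient $\varphi'$ is homogeneous of degree one, so $\frac d{ds}\varphi'(z)=-i\varphi'(z)$, which gives (\ref{EL}). Since $\Psi$ is odd in $w$, the metric $F_\Psi$ is reversible.

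This metric is not Riemannian. At the point $(a,0,\dots,0,\sqrt{1-a^2})$, $\frac12<a<1$, we have
\[
\Phi(\xi\partial_1+\eta W)=\xi\partial_1+(\eta-\varepsilon\xi^3/a)W .
\]
In the section of the indicatrix by the plane of $\partial_1$ and $W$, the midpoints of the chords parallel to $W$ are not collinear. So this section is not an ellipse. The example is necessarily incomplete, since complete reversible metrics of positive constant curvature with $\bS\equiv0$ are Riemannian \cite{KY}.

\begin{corollary}
All four groups of Theorem \ref{main} occur in every dimension $n>2$, and all three groups of Theorem \ref{surf} occur.
\end{corollary}

\subsubsection*{A metric of scalar curvature with compact holonomy}

The following metric belongs to the known class of projectively flat square metrics, for which see \cite{SY}. It shows that Theorem \ref{main} does not extend to scalar flag curvature. It also shows that in Theorem \ref{point} the point $x$ itself must be non-Riemannian.

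\begin{proposition}
Let $f=\sqrt{1+|x|^2}$. The non-Riemannian metric
\[
F=\frac{(f|y|+\langle x,y\rangle)^2}{|y|}
\]
on $\R^n$ has positive scalar flag curvature, equal to $1$ at the origin, and $\overline{\Hol(0)}=SO(n)$.
\end{proposition}

\begin{proof}
The metric is strongly convex because $|x|/f<1$. With $P=|y|/f$ one checks that $\partial F/\partial x^j=\partial(PF)/\partial y^j$. So $F$ is projectively flat with $G^i=Py^i$, and its flag curvature is
\[
\frac{P^2-y^j\partial P/\partial x^j}{F^2}=\frac{|y|^3}{f^3(f|y|+\langle x,y\rangle)^3}.
\]
Put $a=\dot c/f$ and $v=y/|y|$. Equation (\ref{par}) becomes
\[
\dot v=-a+\langle a,v\rangle v,\qquad \frac d{dt}\ln|y|=-2\langle a,v\rangle .
\]
The first equation defines conformal maps of the unit sphere, whose scale factor $\rho$ satisfies $\frac d{dt}\ln\rho=\langle a,v\rangle$. So $\rho^2|y|$ is constant. Translation around a loop at the origin preserves $F(0,y)=|y|$, so it has $\rho=1$. Thus $\Hol(0)\subset SO(n)$. The curvature vector fields at the origin span $\mathfrak{so}(n)$, and Lemma \ref{hol} completes the proof.
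\end{proof}

\end{document}
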